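# A non-renormalization theorem for q-map spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large volume, a q-map space has a finite volume quotient by an arithmetic duality group. We determine the quaternionic Kähler structures on this quotient which are $C^0$-close to the q-map structure, up to errors $e^{-\mu\tau_2|t|^2}$. No continuous symmetry and no decay are assumed. Every such structure agrees, to this order, with a toric one given by explicit Eisenstein and Poincaré series. If the group contains S-duality, the coefficients form a convergent holomorphic prepotential, and the metric is the D(−1)- and D1-instanton corrected metric of string theory. Every convergent prepotential of this form occurs.

## 1 Introduction

In dimension at least eight, all known complete quaternionic Kähler manifolds of negative scalar curvature and finite volume are locally symmetric. The main candidates for other examples are the hypermultiplet moduli spaces of type IIB string theory (see [CRT21, CT23]). Their exact metrics are not known. At large volume they are approximated by *supergravity q-map spaces*, which are determined by a cubic polynomial $h$ on $\mathbb R^m$ and have dimension $4m+4$.

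A q-map space has coordinates $\tau=\tau_1+i\tau_2$ in the upper half-plane, $t,b,c\in\mathbb R^m$, and $m+2$ further coordinates on which the metric does not depend. Its isometry group contains an action of $\mathrm{SL}(2,\mathbb R)$, called S-duality [CT22]. The one-loop deformation retains a large solvable group of isometries [CGT24], but breaks S-duality. The exact metric is expected to retain only a discrete *duality group* $\Gamma$, an extension of $\mathrm{SL}(2,\mathbb Z)$ by a nilpotent lattice. It is therefore natural to ask which deformations of a q-map space are invariant under $\Gamma$.

One family was found by Robles-Llana, Roček, Saueressig, Theis and Vandoren [RRSTV07]. They assumed $m+2$ commuting Killing fields, so that the metric is encoded in one function $F$. Summing the known string corrections over their $\mathrm{SL}(2,\mathbb Z)$-images, they obtained, up to conventions,

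$$F=\tau_2^{3/2}h(t)+\frac1{32\pi^3}\sum_\gamma n_\gamma\sum_{(p,q)\ne0}\frac{\tau_2^{3/2}}{|p\tau+q|^3}\,(1+\sigma)\,e^{-\sigma+2\pi i\gamma(qb+pc)},\qquad \sigma=2\pi|p\tau+q|\gamma(t).\tag{1.1}$$

Here $-2n_0$ is the Euler number of a Calabi–Yau threefold, and the other $n_\gamma$ are its genus zero Gopakumar–Vafa invariants. These metrics were studied by twistor methods in [AS09] and treated mathematically in [CT23]. For toric four-manifolds, Ketov [Ket02] derived the term $\gamma=0$ from modular invariance, following [GG97]. In all these works the continuous symmetry is an assumption, and the exact metric is not expected to have it.

In this paper we prove that (1.1) is forced by quaternionic Kähler geometry and the discrete group alone (Theorem 3.8 and Corollary 3.9). Let $g$ be any $\Gamma$-invariant quaternionic Kähler metric whose structure is $C^0$-close to the q-map structure at large volume. Then there are unique real numbers $n_\gamma$, of at most exponential growth, such that $g$ agrees with a metric defined by (1.1) up to

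$$O\big(e^{-\mu\tau_2|t|^2}\big),\qquad\mu>0,$$

with all derivatives. In particular:

- there are no power corrections in $t$ other than one Eisenstein series;
- there are no perturbative corrections in $1/\tau_2$ beyond one loop;
- the tree level terms come from a convergent prepotential, which determines the one-loop parameter and all D(−1)- and D1-instanton terms.

The error has the order predicted for D3-brane instantons. The result is an analogue of Schmid's nilpotent orbit theorem [Sch73]: it attaches an Euler number and genus zero invariants to every quaternionic Kähler cusp of this type. We also allow finite index subgroups of $\mathrm{SL}(2,\mathbb Z)$, so that torsion-free groups are included. We do not decide whether non-symmetric complete examples of finite volume exist.

In Section 2 we recall the linear theory of toric quaternionic Kähler manifolds and construct the model metrics. In Section 3 we show that the shortest elements of $\Gamma$ generate Killing fields up to exponentially small errors. The existence of approximate symmetries in collapsed regions goes back to [CFG92]. The exponential accuracy comes from analyticity, as in Neishtadt's theorem [Nei84], and we adapt the discrete averaging of Gelfreich and Vieiro [GV24]. We then solve the approximate linear equations, following each Fourier mode to the cusp of the upper half-plane at which it becomes a tree level term.

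**Notation.** Repeated indices are summed, and $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$ whenever the three letters occur together. The letter $C$ denotes varying constants.

## 2 Symmetries of toric quaternionic Kähler manifolds

Sections 2.1 and 2.2 contain known material [Swa91, HKLR87, PP88, dWRV01, dWS06]. We include the computations because they will be repeated with error terms.

### 2.1 The Swann bundle

We write a quaternionic Kähler structure as $\mathcal Q=(g,\Omega)$, where $\Omega$ is the fundamental four-form. All structures have dimension $4m+4\ge8$ and the same negative scalar curvature. The Levi-Civita connection is denoted by $D$.

The *Swann bundle* $S\to M$ is a principal $\mathbb R_{>0}\times\mathrm{SO}(3)$-bundle with a pseudo-hyper-Kähler structure $(\hat g,I_i,\omega_i)$ of signature $(4,4m+4)$. It carries a function $\chi>0$ whose gradient $\xi$ satisfies $D\xi=\mathrm{Id}$ and $\hat g(\xi,\xi)=2\chi$. The fields $\xi,I_i\xi$ generate the principal action. We have $\omega_i=d\lambda_i$ with $\lambda_i=\frac12\iota_\xi\omega_i$, and the $\lambda_i/\chi$ are the $\mathfrak{sp}(1)$-connection forms. Conversely, the quotient of such a cone is quaternionic Kähler [Swa91].

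A Killing field $X$ has a natural lift $\hat X$ to $S$. It annihilates $\chi$, and its vertical part is given by the $\mathfrak{sp}(1)$-component of $DX$. We use this rule to lift arbitrary vector fields, and put $x^X=-\lambda(\hat X):S\to\mathbb R^3$. Killing fields satisfy

$$dx^X=\iota_{\hat X}\omega,\qquad\omega(\hat X,\hat Y)=-x^{[X,Y]}.\tag{2.1}$$

These are the $\mathfrak{sp}(1)$-components of Kostant's formulas for $D^2X$ and $D[X,Y]$. For arbitrary $X,Y$ they hold up to terms which are linear in $\mathcal L_X\mathcal Q$, $\mathcal L_Y\mathcal Q$ and their first derivatives.

### 2.2 Commuting Killing fields

Let $X^I$ be $m+2$ commuting Killing fields with moment maps $x^I\in\mathbb R^3$. Assume that the matrix $\hat g(\hat X^I,\hat X^J)$ has an inverse $\Phi_{IJ}$, and put $\theta_I=\Phi_{IJ}\hat g(\hat X^J,\cdot)$. We write $\nabla_I=(\partial_{I,1},\partial_{I,2},\partial_{I,3})$ for the gradient in $x^I$.

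**Proposition 2.1.** *Locally $\chi$ is an $\mathrm{SO}(3)$-invariant function of $x=(x^I)$, homogeneous of degree one, and*

$$\nabla_I\times\nabla_J\,\chi=0,\qquad(\nabla_I\cdot\nabla_J)(\nabla_K\cdot\nabla_L)\chi=0.\tag{2.2}$$

*Moreover,*

$$\Phi_{IJ}=\tfrac14\nabla_I\cdot\nabla_J\chi,\qquad d\theta_I=\Theta_I:=-\sum_{\rm cyc}\partial_{I,i}\Phi_{JK}\,dx^J_j\wedge dx^K_k,\tag{2.3}$$

$$\hat g=\Phi_{IJ}\,dx^I\!\cdot dx^J+\Phi^{IJ}\theta_I\theta_J,\qquad\omega_i=\theta_I\wedge dx^I_i+\Phi_{IJ}\,dx^I_j\wedge dx^J_k.\tag{2.4}$$

*Proof.* By (2.1), $\operatorname{grad}x^I_i=I_i\hat X^I$ and $\omega(\hat X^I,\hat X^J)=0$. Hence the fields $\hat X^I$ and $Z_{I,i}=\Phi_{IJ}I_i\hat X^J$ form the frame dual to $(\theta_I,dx^I_i)$. This gives (2.4).

The fields $\hat X^I$ preserve $\chi,\Phi,\theta$, so $\chi,\Phi,d\theta$ are basic. The equations $d\omega_i=0$ say that $\nabla_I\Phi_{JK}$ is totally symmetric and that $d\theta_I=\Theta_I$. Then $d\Theta_I=0$ says that $\nabla_I\cdot\nabla_J\Phi_{KL}=0$.

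Finally, $\partial_{I,i}\chi=\hat g(\xi,Z_{I,i})=2\Phi_{IJ}x^J_i$. Therefore

$$\partial_{J,j}\partial_{I,i}\chi=2\Phi_{IJ}\delta_{ij}+2x^K_i\partial_{K,j}\Phi_{IJ}.$$

This is symmetric in $I,J$. Its trace is $4\Phi_{IJ}$, since $\Phi$ is homogeneous of degree $-1$. ∎

**Proposition 2.2.** *Let $S$ be a connected principal $\mathbb R_{>0}\times\mathrm{SO}(3)$-bundle of dimension $4m+8$, with an equivariant submersion $x$ to $(\mathbb R^3)^{m+2}$. Let $\chi>0$ be an invariant solution of (2.2), homogeneous of degree one, such that $\Phi$ has signature $(1,m+1)$. Let $\theta_I$ be invariant one-forms which are independent on the fibers of $x$ and satisfy (2.3). Suppose that these data are equivariant under a group of bundle automorphisms which acts linearly on the index $I$ without non-zero fixed vectors. Then (2.4) is the Swann structure of an invariant quaternionic Kähler structure on the base of $S$.*

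*Proof.* Read backwards, the previous computation shows that the $\omega_i$ are closed. So (2.4) is pseudo-hyper-Kähler.

Apply $\partial_{I,l}$ to the identity $x^J_i\partial_{J,l}\chi=x^J_l\partial_{J,i}\chi$ and sum over $l$. By (2.2) and homogeneity we get $\nabla_I\chi=2\Phi_{IJ}x^J$. Thus $\xi=\operatorname{grad}\chi$ is the $\theta$-horizontal lift of $2x^I\cdot\nabla_I$. Rotational invariance of $\Phi$ gives $\iota_\xi\Theta=0$, so $\mathcal L_\xi\hat g=2\hat g$ and $D\xi=\mathrm{Id}$.

The fields $\xi,I_i\xi$ preserve $\theta$ and act on $x$ like the generators of the given principal action. The difference $Y$ of two corresponding generators is tangent to the fibers of $x$ and preserves $\theta$. So $\theta(Y)$ is constant. It is a fixed vector of the group, hence zero. ∎

### 2.3 The supergravity q-map

Write $x=(u,v,x^1,\dots,x^m)$. Where $u,v$ are independent, define

$$A=|u\times v|,\quad\nu=\frac{u\times v}A,\quad\tau=\frac{u\cdot v+iA}{|u|^2},\quad x^a=b^av-c^au+\ell^a\nu,\quad y=\frac\ell{\sqrt A},\quad t=\frac y{\sqrt{\tau_2}}.$$

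The functions $\pi=(\tau,y,b,c)$ and $F=\chi/\sqrt A$ descend to $M$. We call $F$ the *potential*.

Let $\mathcal H\subset\{h=1\}\subset\mathbb R^m$ be a projective special real manifold and $U=\mathbb R_{>0}\mathcal H$. Let $(M,\mathcal Q_0)$ be its undeformed q-map space, with the circle coordinate unwrapped. We use the following known facts.

1. The group $V=\mathbb R^{m+2}$ acts on $M$ by Killing fields $X_0^I$ as in Section 2.2. The map $\pi_0$ is a principal $V$-bundle over $B=\{\tau_2>0,\ y\in U\}$, and
$$F=h(y),\qquad\text{that is,}\qquad\chi=h(\ell)/A.$$
See [RVV06, NPV07] and [RRSTV07, (6)–(10)].
2. The linear maps which act on $(u,v)$ by $T\in\mathrm{GL}^+(2,\mathbb R)$ and send $x^a$ to $(\det T)^{1/3}x^a+\beta^av-\beta'^au$ preserve $\chi$. Their lifts form a group $G\supset V$ of automorphisms of $\mathcal Q_0$ [CT22], and $M/G=\mathcal H$.

The elements with $T=1$ form a nilpotent group $G_1$, which translates $(b,c)$. Scalar matrices $T$ dilate $y$, and act on the Lie algebra of $G_1$ with weights $1,2,3$. We give $B$ the quotient metric.

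**Definition 2.3.** A *duality group* is a discrete subgroup $\Gamma\subset G$ such that $\Gamma_V=\Gamma\cap V$ is a lattice in $V$ and $\Gamma/\Gamma_V=\Gamma_0\ltimes(\Lambda\oplus\Lambda)$. Here $\Gamma_0\subset\mathrm{SL}(2,\mathbb Z)$ has finite index and $\Lambda\subset\mathbb R^m$ is a lattice.

Such groups exist when $h$ is rational. We fix one. It has no non-zero fixed vector in $V$.

Let $\mathcal P\subset\mathbb Z^2$ be the set of primitive vectors, and put

$$\eta_{p,q}=\frac{\tau_2}{|p\tau+q|^2},\qquad\operatorname{ht}\tau=\max_{\mathcal P}\eta_{p,q}.$$

By a *cone* we mean an open convex cone $\mathcal C$ with $\overline{\mathcal C}\setminus\{0\}\subset U$. We write $\mathcal C'\Subset\mathcal C$ if $\overline{\mathcal C'}\setminus\{0\}\subset\mathcal C$. Fix a linear form which is positive on $\overline{\mathcal C}\setminus\{0\}$, and denote it by $|y|$. Put $s=|y|/\sqrt{\operatorname{ht}\tau}$. On the standard fundamental domain of $\mathrm{SL}(2,\mathbb Z)$ we have $s=|t|$. The *large volume regions* are

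$$B(\mathcal C,R)=\{y\in\mathcal C,\ s>R\},\qquad M(\mathcal C,R)=\pi_0^{-1}B(\mathcal C,R).$$

They are $\Gamma$-invariant. The geometry of $M(\mathcal C,R)$ is bounded, since $G$ moves every point into a fixed compact subset of $M$.

Let $\mathcal D\subset M(\mathcal C,R)$ be the set where $(b,c)$ lies in a fixed large compact set and $\tau$ lies in a suitable finite union of translates of the standard domain. Then $\Gamma\mathcal D=M(\mathcal C,R)$. Over $\mathcal D$, at $\chi=1$, we have

$$\sqrt A\asymp|y|^{-3},\qquad|\ell|\asymp|y|^{-2},\qquad|u|+|v|\le C|y|^{-2}.$$

The group $G$ acts on the $X_0^I$ as it acts on the $x^I$. Moving a point into the compact set, we conclude that

$$X_0^I=O(|y|^{-2})\quad\text{on }\mathcal D,\text{ with all derivatives}.\tag{2.5}$$

The change of basis of $V$ involved, and its inverse, are bounded by powers of $|y|$.

### 2.4 Instanton corrections

For $\gamma\in\Lambda^*$ and $(p,q)\in\mathcal P$, put

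$$\Psi_{\gamma,p,q}=\eta_{p,q}^{3/2}\,(1+\sigma)\,e^{-\sigma+2\pi i\gamma(qb+pc)},\qquad\sigma=2\pi\gamma(y)\,\eta_{p,q}^{-1/2}.$$

**Definition 2.4.** *Instanton data* on $\mathcal C$ are complex numbers $N_\gamma(p,q)$, for $\gamma\in\Lambda^*$ and $(p,q)\in\mathcal P$, with the following properties.

- They depend only on $\gamma$ and the $\Gamma_0$-orbit of $(p,q)$.
- $N_\gamma(-p,-q)=\overline{N_\gamma(p,q)}$, and $N_0$ is real.
- For some $L$ we have $|N_\gamma|\le Le^{L\|\gamma\|}$, and $N_\gamma=0$ unless $\gamma(y)\ge\|\gamma\|\,|y|/L$ on $\mathcal C$.

Their potential is

$$F_N=h(y)+\sum_{(p,q)\in\mathcal P}\sum_{\gamma\in\Lambda^*}N_\gamma(p,q)\,\Psi_{\gamma,p,q}.$$

**Proposition 2.5.** *For large $R$, the series $F_N$ converges on $B(\mathcal C,R)$ to a $\Gamma$-invariant function, and $\sqrt AF_N$ solves (2.2). With all derivatives, $F_N-h(y)$ is $O(s^{-3}|y|^3)$. The terms with $\gamma\neq0$ contribute $O(e^{-\mu s}|y|^3)$ for some $\mu>0$.*

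*Proof.* For the terms which occur, $\sigma\asymp\|\gamma\|\,|y|\,\eta_{p,q}^{-1/2}\ge\|\gamma\|s$. Each derivative costs a factor $C(1+\sigma)$. Since $\sum_{\mathcal P}\eta_{p,q}^{3/2}\le C(\operatorname{ht}\tau)^{3/2}$, the estimates follow.

Let $k$ be the vector in the plane of $u,v$ with $k\cdot u=-p$ and $k\cdot v=q$. Then $\eta_{p,q}=1/(A|k|^2)$. With $w=\gamma_ax^a$,

$$\sqrt A\,\Psi_{\gamma,p,q}=A^{-1}|k|^{-3}(1+\sigma)\,e^{-\sigma+2\pi ik\cdot w},\qquad\sigma=2\pi|k|\gamma(\ell).\tag{2.6}$$

This shows the invariance. For $\gamma(\ell)>0$, the function (2.6) is $-4\pi^2$ times the distributional Fourier transform of $|w+\alpha u+\beta v|$ in $(\alpha,\beta)\in\mathbb R^2$, evaluated at $(-p,q)$. Indeed, for $\ell>0$ and $k\ne0$, the Fourier transform of $(|\rho|^2+\ell^2)^{1/2}$ on $\mathbb R^2$ is

$$-\frac{(1+2\pi|k|\ell)\,e^{-2\pi|k|\ell}}{4\pi^2|k|^3}.$$

The norm of a nowhere vanishing linear combination of the $x^I$ solves (2.2). Hence so does (2.6), for all real $\gamma$ and $(p,q)\neq0$ by analytic continuation.

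For later use, replace $\gamma$ by $\epsilon\gamma$ in (2.6). The real part of the coefficient of $\epsilon^3$ is $(2\pi\gamma(\ell))^3/3A$. Thus $P(\ell)/A$ solves (2.2) for every cubic form $P$. ∎

**Definition 2.6.** A $\Gamma$-invariant quaternionic Kähler structure on an open subset of $M$ is *toric with data $N$* if:

- it is invariant under an action of $V$, as in Section 2.2, which extends the action of $\Gamma_V$;
- its map $\pi$ stays at bounded distance from $\pi_0$ and takes values in a region $B(\mathcal C,R)$ as in Proposition 2.5;
- its potential is $F_N\circ\pi$.

**Proposition 2.7.** *Let $N$ be instanton data on $\mathcal C$. For large $R$ there is a toric structure $\mathcal Q_N$ with data $N$ on $M(\mathcal C,R)$, with $\mathcal Q_N-\mathcal Q_0=O(s^{-3})$.*

*Proof.* We keep the Swann bundle and the map $x$ of $\mathcal Q_0$. By Proposition 2.2, it suffices to find a primitive of $\Theta_N-\Theta_0$ of size $O(s^{-3})$ which is $\Gamma$-equivariant and invariant under the principal action. Sizes of $V$-valued forms are measured $G$-invariantly here. We then add this primitive to $\theta_0$.

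Let $\Theta'$ be the contribution of the terms with $\gamma\ne0$. Let $\varphi_r$ be the flow of $\vartheta=\ell^a\partial/\partial\ell^a$. Its derivatives grow at most exponentially in $r$, and it multiplies $s$ by $e^r$. So $-\int_0^\infty\varphi_r^*\iota_\vartheta\Theta'\,dr$ converges to a suitable primitive.

The contribution $\Theta''$ of the terms with $\gamma=0$ is a closed form on the space of pairs $(u,v)$. It is $\mathrm{SO}(3)$-invariant and odd under reflections. Consider one of its components, and let $j$ be its equivariant $\mathrm{SO}(3)$-moment map, so that $\iota_\Xi\Theta''=-d(j\cdot\Xi)$ for $\Xi\in\mathfrak{so}(3)=\mathbb R^3$. Since $\mathfrak{so}(3)$ is perfect, $j$ is given algebraically by the values of $\Theta''$ on pairs of generators.

Reflection in the plane of $u,v$ gives $j\cdot\nu=0$. Hence the form $j\cdot(\nu\times d\nu)$ takes the value $j\cdot\Xi$ on $\Xi$, and $\Theta''-d\big(j\cdot(\nu\times d\nu)\big)$ is $\mathrm{SO}(3)$-basic. It is also odd, and reflections act trivially on the orbit space. So it vanishes. This primitive is obtained from the potential by a $G$-equivariant linear differential operator, so it has the required invariance and size. ∎

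## 3 Symmetries under the large volume limit

Fix cones $\mathcal C'\Subset\mathcal C$. Let $\mathcal Q$ be a $\Gamma$-invariant quaternionic Kähler structure on $M(\mathcal C,R)$ with $|\mathcal Q-\mathcal Q_0|_{g_0}\le\delta$. We will pass finitely many times to a smaller cone and a larger $R$, always keeping $\mathcal C'$ compactly inside the cone. Balls have a small fixed radius, depending only on $h$ and the cones.

### 3.1 The choice of gauge

**Proposition 3.1.** *Let $\delta_1>0$. If $\delta$ is small enough, then on a smaller region there is a $\Gamma$-equivariant open embedding $f$, moving points by at most $\delta_1$, such that $f^*\mathcal Q$ is $\delta_1$-close to $\mathcal Q_0$ in $C^2$ and has bounded $g_0$-derivatives of every order.*

*Proof.* The metric $g$ is Einstein and its small balls have almost Euclidean volume. By [And90, Theorem 3.2], its harmonic radius is bounded below. By elliptic regularity, all derivatives of $\mathcal Q$ are uniformly bounded in harmonic charts.

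Fix a bump function $\phi$ and a small $r>0$. Let $f(o)$ be the $g$-center of mass [Kar77] of the measure $\phi(d_0(o,\cdot)^2/r^2)\,\mathrm{vol}_0$. This map is equivariant. By the implicit function theorem, its derivatives are bounded, using $g_0$-charts on the source and $g$-harmonic charts on the target. Let $f_0$ be the map obtained for $g=g_0$. It tends smoothly to the identity as $r\to0$, and we fix $r$ accordingly.

Now consider a sequence with $\delta\to0$, and base points which we move into a compact set by $G$. After passing to a subsequence, the structures converge smoothly in their harmonic charts. The charts converge uniformly, and weakly in $W^{1,\infty}$, to an isometry from $g_0$ to the limit metric. This isometry also matches the four-forms, because minors of Jacobians are weakly continuous. Therefore $f^*\mathcal Q\to f_0^*\mathcal Q_0$ smoothly, which gives the $C^2$ estimate.

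Finally, $f$ has small displacement and is close to an isometry on each ball. So it is injective, and its image contains a slightly smaller region. ∎

From now on we replace $\mathcal Q$ by $f^*\mathcal Q$.

**Definition 3.2.** A tensor field near $\mathcal D$ is *tempered* if each of its derivatives is bounded by a power of $|y|$. It is *negligible* if, for some $\mu>0$, each derivative is $O(e^{-\mu|y|^2})$. We write $\equiv$ for equality modulo negligible terms. Indices $I$ refer to a fixed basis of $V$, and homogeneous tensors on $S$ are measured at $\chi=1$. The same terminology is used on $B$.

Negligible tensors form an ideal among the tempered ones, closed under differentiation. By interpolation, a tempered tensor which is $O(e^{-\mu|y|^2})$ is negligible.

### 3.2 Infinitesimal description

**Proposition 3.3.** *There is a $\Gamma$-equivariant linear map from $V$ to vector fields, with basis fields $X^I$, such that*

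$$\mathcal L_{X^I}\mathcal Q\equiv0,\qquad[X^I,X^J]\equiv0,$$

*and $X^I-X^I_0=O(|y|^{-\infty})$ with all derivatives.*

*Proof.* Let $o\in\mathcal D$ and $\varepsilon=|y(o)|^{-2}$. In harmonic coordinates $z$ at $o$, the Einstein equation is an analytic elliptic system with uniform bounds. So $g$ extends holomorphically, with uniform bounds, to a complex polydisc of fixed size [DK81, Mor58]. So does the parallel form $\Omega$.

Let $\phi\in\Gamma_V$ be generated by a Killing field of $g_0$ of size $O(\varepsilon)$ near $o$. By (2.5), this includes a basis of $\Gamma_V$. Since $\phi$ is an isometry of $g$, we have $\phi=\exp_{\phi(o)}\circ\,d\phi\circ\exp_o^{-1}$. Hence $\phi$ extends to a fixed smaller polydisc, with $\phi-\mathrm{id}=O(\varepsilon)$.

For such elements $\phi_1,\dots,\phi_k$ and a bounded holomorphic tensor $T$, apply Cauchy's estimate $k$ times, shrinking the radius by a constant multiple of $1/k$ each time. This gives

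$$|(\phi_1^*-1)\cdots(\phi_k^*-1)T|\le(C_1k\varepsilon)^k\sup|T|\tag{3.1}$$

on a fixed smaller polydisc, as long as $k\varepsilon$ is small. Let $K=\lfloor\kappa/\varepsilon\rfloor$ with a small constant $\kappa$, and define

$$\mathsf D_\phi=\sum_{k=1}^K\frac{(-1)^{k-1}}k(\phi^*-1)^k,\qquad P_\zeta=\sum_{k=0}^K\binom\zeta k(\phi^*-1)^kz.$$

Let $X_\phi$ be the vector field with components $\mathsf D_\phi z=\partial_\zeta P_\zeta|_{\zeta=0}$.

We have $P_j=\phi^j$ for $j=0,\dots,K$. For $|\zeta|\le4K$ we have $|\binom\zeta k|\le(5eK/k)^k$, so $P_\zeta-\mathrm{id}=O(\kappa)$ by (3.1). Thus $\zeta\mapsto P_\zeta^*T$ is holomorphic and bounded for $|\zeta|\le4K$. Its derivative at $0$ is $\mathcal L_{X_\phi}T$. The derivative at $0$ of its Lagrange interpolant at $0,\dots,K$ is $\mathsf D_\phi T$. Hermite's remainder formula on $|\zeta|=4K$ gives

$$|\mathcal L_{X_\phi}T-\mathsf D_\phi T|\le C\,\frac{K!}{(3K)^K}\sup|T|\le C\,3^{-K}\sup|T|.\tag{3.2}$$

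We draw five conclusions.

1. Since $\mathsf D_\phi\mathcal Q=0$, we have $\mathcal L_{X_\phi}\mathcal Q\equiv0$.
2. Take for $T$ the coordinates of another harmonic chart. Then (3.2) shows that $X_\phi$ is independent of the chart modulo negligible terms. By (3.1), the same holds for a change of the small constant $\kappa$.
3. Since $\mathsf D_\phi$ and $\mathsf D_{\phi'}$ commute, (3.2) gives $[X_\phi,X_{\phi'}]\equiv0$.
4. The operator $\mathsf D_{\phi\phi'}-\mathsf D_\phi-\mathsf D_{\phi'}$ is a polynomial in $\phi^*-1$ and $\phi'^*-1$. Its monomials have degrees in $(K,2K]$, and its coefficients have absolute sum at most $3^{K+1}$. By (3.1), $X_{\phi\phi'}\equiv X_\phi+X_{\phi'}$.
5. For fixed $k$, truncating $\mathsf D_\phi z$ after $k$ terms changes it by $O(\varepsilon^{k+1})$. By Taylor's formula, the truncation is $O(\varepsilon^{k+1})$-close to the $g_0$-Killing field generating $\phi$.

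Define $X_o$ near $o$ by $X_\phi$ on a basis of $\Gamma_V$, and extend linearly to $V$. Any lattice element $\phi$ of size $O(\varepsilon)$ is joined to $0$ by a lattice path of polynomial length whose vertices have size $O(\varepsilon)$: follow the straight segment. So $X_o(\phi)\equiv X_\phi$ by (4).

Choose $X_o$ measurably for $o$ in a fundamental domain, and extend by $\Gamma$. By (2) and the previous paragraph, these local maps agree on overlaps modulo negligible terms. Averaging over $o$ against a normalized bump function of $d_0(o,\cdot)$ gives the required global map. ∎

Use the fields $X^I$ to define $x,\pi,F,\Phi,\theta$ for $\mathcal Q$, by the formulas of Section 2.

**Proposition 3.4.** *There is a tempered $\Gamma$-invariant function $\bar F$ on a region $B(\mathcal C_1,R_1)$ such that $F\equiv\bar F\circ\pi$. With $\bar\chi=\sqrt A\,\bar F$ in place of $\chi$, the equations (2.2)–(2.4) hold modulo negligible terms.*

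*Proof.* Move a point of $\mathcal D$ into the compact set by $G$. In the resulting basis of $V$, the fields $X^I$ and the structure $\mathcal Q$ are $C^2$-close to $X_0^I$ and $\mathcal Q_0$. So $\Phi$ exists and is tempered, and $\pi$ is $C^1$-close to $\pi_0$.

Over a smaller region, each fiber of $\pi$ therefore meets each normal disc of the corresponding $V$-orbit exactly once, transversally. Modulo $\Gamma_V$, the fibers are tori of bounded diameter.

By Proposition 3.3, the identities (2.1) hold modulo negligible terms. Hence $\hat X^Ix^J\equiv0$, and the span of the $\hat X^I$ is negligibly close to $\ker dx$. Consequently, any tempered function $\psi$ with $\hat X^I\psi\equiv0$ satisfies $\psi\equiv\bar\psi\circ x$, where $\bar\psi$ is its fiber average. Moreover, $Z_{I,i}\psi\equiv(\partial_{I,i}\bar\psi)\circ x$. Let $\bar F$ be the fiber average of $F$.

The proof of Proposition 2.1 uses only (2.1), this passage to basic functions, differentiation, and algebraic operations with tempered tensors. It is therefore valid modulo negligible terms. ∎

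### 3.3 The Fourier modes

Expand $\bar F=\sum F_\lambda(\tau,y)\,e^{2\pi i(Q(b)+P(c))}$ over $\lambda=(P,Q)\in\Lambda^*\oplus\Lambda^*$. The corresponding term of $\bar\chi$ is

$$f(u,v,\ell)\,e^{2\pi ik_a\cdot x^a},\qquad f=\sqrt A\,F_\lambda,$$

where $k_a$ lies in the plane $\Pi$ of $u,v$, with $k_a\cdot u=-P_a$ and $k_a\cdot v=Q_a$.

Translations of $(b,c)$ are linear maps of the $x^I$, so they preserve the system (2.2). Hence each term solves (2.2) up to a negligible error, uniformly in $\lambda$. All estimates in this subsection are uniform in $\lambda$.

Let $u^*,v^*$ be the basis of $\Pi$ dual to $u,v$. Put $\partial_a=\partial/\partial\ell^a$, and $\partial_w=w\cdot\nabla_u$ for $w\in\Pi$.

**Proposition 3.5.** *For unit vectors $w,w'\in\Pi$,*

$$(k_a\times k_b)f\equiv0,\qquad(k_a\partial_b-k_b\partial_a)f\equiv0,\tag{3.3}$$

$$(\partial_a\partial_b-4\pi^2k_a\cdot k_b)(\partial_c\partial_d-4\pi^2k_c\cdot k_d)f\equiv0,\tag{3.4}$$

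$$(w'\cdot k_a)\,\partial_w(Af)\equiv(w\cdot k_a)\,\partial_{w'}(Af),\tag{3.5}$$

$$\partial_w(A\,\partial_af)\equiv-4\pi^2\ell^b(u^*\cdot k_b)(w\cdot k_a)\,Af.\tag{3.6}$$

*The last two equations also hold with $v$ in place of $u$. Moreover,*

$$(\vartheta-2)\,\partial_af\equiv4\pi^2\ell^b(k_a\cdot k_b)f.\tag{3.7}$$

*Proof.* The operator $\nabla_a$ acts as $2\pi ik_a+\nu\partial_a$. This gives (3.3) and (3.4).

Now use $\nabla_u\times\nabla_a\bar\chi\equiv0$ at $b=c=0$. We have $\partial_wk_a=-(w\cdot k_a)u^*$ and $\partial_wA=(w\cdot u^*)A$. So the symmetry in $w,w'$ of $\partial_w(w'\cdot k_a\,f)$ is (3.5).

The remaining components say that $\partial_w\partial_af\equiv w\cdot(\nu\cdot\nabla_u)W_a$, where $W_a$ is the $x^a$-gradient of our Fourier term. The infinitesimal rotation $\Xi e=(u^*\cdot e)\nu-(\nu\cdot e)u^*$ sends $u,v,x^b$ to $\nu,0,-\ell^bu^*$. Equivariance of $W_a$ gives

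$$(\nu\cdot\nabla_u)W_a=\ell^b(u^*\cdot\nabla_b)W_a+\Xi W_a.$$

Taking the scalar product with $w$ gives (3.6).

Finally, add (3.6) for $w=u$ to its analogue for $v$ with $w=v$. Since $A\partial_af$ is homogeneous of degree two, we obtain (3.7). ∎

**Proposition 3.6.** *Let $\lambda\ne0$. Then $F_\lambda\equiv0$ unless $\lambda=(p\gamma,q\gamma)$ with $(p,q)\in\mathcal P$ and $\gamma>0$ on $\mathcal C_1$. In that case the corresponding term of $\bar F$ is $\equiv N_\gamma(p,q)\Psi_{\gamma,p,q}$, for a constant with $|N_\gamma(p,q)|\le Ce^{C\|\gamma\|}$.*

*Proof.* If $P,Q$ are independent, then some $A|k_a\times k_b|$ is bounded below, because $\Lambda^*$ is a lattice. So $F_\lambda\equiv0$ by (3.3).

Otherwise $\lambda=(p\gamma,q\gamma)$ and $k_a=\gamma_ak$. Choose an $\mathrm{SL}(2,\mathbb Z)$-transform $\tau'$ of $\tau$ with $\eta:=\eta_{p,q}=\operatorname{Im}\tau'$, and put

$$t'=y/\sqrt\eta=|k|\ell,\qquad\psi(\tau',t')=\eta^{-3/2}F_\lambda=|k|^3Af.$$

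By (3.5), $Af$ has negligible derivative along variations of $u,v$ in $\Pi$ orthogonal to $k$. These variations fix $k$ and $t'$, and move $\tau'$ in all directions. Since $\|\gamma\|\,|k|\sqrt A\ge C^{-1}|y|^{-1}$ over $\mathcal D$, we get

$$\eta^{3/2}\,|d_{\tau'}\psi|\le Ce^{-\mu|y|^2}$$

in the hyperbolic metric. This statement is $\Gamma$-invariant, so it holds on all of $B(\mathcal C_1,R_1)$.

Let $\eta\to\infty$, keeping $\operatorname{Re}\tau'$ and $t'$ fixed. This ray stays in $B(\mathcal C_1,R_1)$, because $\operatorname{ht}\tau'/\eta$ is non-increasing along it. Moreover $|y|^2=\eta|t'|^2$. So $\psi$ converges to a function $\psi_\infty(t')$ on the convex set $\{t'\in\mathcal C_1,\ |t'|>R_1\}$, and

$$F_\lambda=\eta^{3/2}\,\psi_\infty(y/\sqrt\eta)+O(e^{-\mu|y|^2}).$$

Evaluating at $\tau'=i$ shows that $\psi_\infty$ grows at most polynomially, uniformly in $\lambda$.

The errors in (3.3), (3.4) and (3.7) tend to zero along the ray. Hence $\psi_\infty$ solves these equations exactly, in the sense of distributions. By (3.3) it is a function of $\sigma=2\pi\gamma(t')$, and the other two equations become

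$$(\partial_\sigma^2-1)^2\psi_\infty=0,\qquad\sigma\psi_\infty''-2\psi_\infty'=\sigma\psi_\infty.$$

The common solutions are $N(1+\sigma)e^{-\sigma}+N'(1-\sigma)e^\sigma$.

If $\gamma$ changes sign on $\mathcal C_1$, polynomial growth forces $N=N'=0$. Otherwise, after changing the sign of $(\gamma,p,q)$ if necessary, $\gamma>0$ on $\mathcal C_1$ and $N'=0$. Evaluation at one fixed $t'$ gives the bound on $N$. ∎

**Proposition 3.7.** *On a smaller region, $\bar F\equiv F_N$ for some instanton data $N$.*

*Proof.* Consider first $\lambda=0$. By (3.6) and (3.7), the functions $\partial F_0/\partial y^a$ are independent of $\tau$ and homogeneous of degree two in $y$, modulo negligible terms. Integrating along rays in $y$, we find that they differ negligibly from exactly homogeneous functions of $y$ alone. By (3.4), these are the derivatives of a cubic form $h'$. Integrating once more,

$$F_0\equiv h'(y)+E(\tau),$$

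where $E$ is $\Gamma_0$-invariant and bounded by a power of $\operatorname{ht}\tau$.

The function $h'(\ell)/A$ solves (2.2), by the proof of Proposition 2.5. Letting $|y|\to\infty$, we obtain

$$0=\nu\cdot(\nabla_u\times\nabla_v)(\sqrt A\,E)=A^{-1/2}\big(\tfrac34-\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)\big)E.$$

This is the equation of Calderbank and Pedersen [CP02]. At each cusp, separation of variables gives $E=C\eta^{3/2}+O(\eta^{-1/2})$. Subtracting the Eisenstein series of the cusps leaves a solution which tends to zero at infinity, and so vanishes by the maximum principle. Thus $E=\sum_{\mathcal P}N_0(p,q)\,\eta_{p,q}^{3/2}$.

On a cone $\mathcal C_2\Subset\mathcal C_1$, the numbers $N_\gamma(p,q)$ are instanton data. Their symmetry properties follow from the reality and invariance of $\bar F$. The function $\bar F-(F_N-h+h')$ is tempered, so its Fourier coefficients are at most $C|y|^C(1+\|\lambda\|)^{-4m-2}$. They are also at most $Ce^{-\mu|y|^2}$. Summing the geometric means of these two bounds shows that this function is negligible.

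It remains to prove $h'=h$. We work near a dilation orbit with $\tau=i$ and $b=c=0$. There each fixed $Y\in\operatorname{Lie}G_1$ has size $O(|y|^{-1})$. If $\exp Y\in\Gamma$, then Taylor's formula, as in conclusion (5) above, gives $\mathcal L_Y\mathcal Q=O(|y|^{-\infty})$. Such $Y$ span $\operatorname{Lie}G_1$. So (2.1) holds for all of $\operatorname{Lie}G_1$, up to $O(|y|^{-\infty})$.

Choose $Y,Y'$ which translate $x^a$ by $\beta^au$ and $\beta^av$ respectively. Then $[Y,Y']\in V$. By (2.1) and (2.4), up to the same error,

$$A\,\Phi_{ab}\beta^a\beta^b=\nu\cdot\omega(\hat Y,\hat Y')=-\nu\cdot x^{[Y,Y']}.$$

The right side is a linear function of $\ell$ which depends only on $\operatorname{Lie}G_1$ and $\beta$. For $\mathcal Q_0$, the left side is $\frac14\beta^a\beta^b\partial_a\partial_bh(\ell)$. For $\mathcal Q$, it is $\frac14\beta^a\beta^b\partial_a\partial_bh'(\ell)$, up to exponentially small terms. Hence $h'=h$. ∎

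### 3.4 Global description

**Theorem 3.8.** *Let $(M,\mathcal Q_0)$ be a q-map space, and let $\mathcal C'\Subset\mathcal C$ be cones. There is $\delta>0$ with the following property. Let $\Gamma$ be a duality group, and let $\mathcal Q=(g,\Omega)$ be a $\Gamma$-invariant quaternionic Kähler structure on some $M(\mathcal C,R)$ with $|\mathcal Q-\mathcal Q_0|_{g_0}\le\delta$.*

*Then there are instanton data $N$, constants $R',\mu>0$, and a toric structure $\mathcal Q_N$ with data $N$, defined on an open set containing $M(\mathcal C',R')$, such that*

$$|D^k(\mathcal Q-\mathcal Q_N)|_g\le C_k\,e^{-\mu|y|^2}=C_k\,e^{-\mu\tau_2|t|^2}\qquad\text{for all }k\ge0.$$

*The data $N$ are uniquely determined by $\mathcal Q$. Conversely, all instanton data on $\mathcal C$ arise in this way.*

*Proof.* The converse is Proposition 2.7. For the first statement we may work in the gauge of Proposition 3.1, since $f$ changes $|y|$ by a bounded factor.

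Take $N$ from Proposition 3.7. By Proposition 3.4, the $V$-valued form $\beta=d\theta-x^*\Theta_N$ is negligible. It is also closed, $\Gamma$-equivariant, and invariant under the principal action.

Lift $\vartheta$ to $M$ orthogonally to the $V$-orbits with respect to $g_0$, and then horizontally to $S$. The flow $\varphi_r$ of this lift multiplies $|y|$ by $e^r$, and its derivatives grow at most exponentially in $r$. Hence

$$\theta'=\theta+\int_0^\infty\varphi_r^*\iota_\vartheta\beta\,dr$$

satisfies $\theta'\equiv\theta$, and $d\theta'=x^*\Theta_N$ holds exactly.

Apply Proposition 2.2 to $\theta'$ and $\sqrt AF_N$, on the preimage under $\pi$ of a smaller region. We obtain a $\Gamma$-invariant quaternionic Kähler structure $\mathcal Q_N$. By (2.4) and Proposition 3.4, the two Swann structures differ negligibly. Therefore $\mathcal Q_N\equiv\mathcal Q$, and $\Gamma$-invariance gives the estimate everywhere.

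The fields tangent to the fibers of $x$ and dual to $\theta'$ commute. They are complete, since the fibers are compact modulo $\Gamma_V$. So they define an action of $V$ preserving $\mathcal Q_N$. An element $\phi\in\Gamma_V$ preserves $x$ and $\theta'$, so it acts as a constant element of $V$. This element is $\phi$ itself, because the new fields differ from $X_0^I$ by $O(|y|^{-\infty})$. Thus $\mathcal Q_N$ is toric with data $N$.

For uniqueness, let $\mathcal Q'\equiv\mathcal Q$ be toric with data $N'$. Let $X'$ be its Killing field with time-one map a basis element $\phi\in\Gamma_V$. By Proposition 2.5 and (2.5), $X'$ has size $O(\varepsilon)$ on $\mathcal D$. Choose $g'$-harmonic coordinates $z'\equiv z$ by solving a Dirichlet problem.

For small $\kappa$, the function $z'\circ\exp(\zeta X')$ is holomorphic and bounded for $|\zeta|\le4K$. As in (3.2), we get $X'z'\equiv\mathsf D_\phi z'$. Also $|\mathsf D_\phi(z-z')|\le2^{K+1}\sup|z-z'|$, which is negligible for small $\kappa$. Hence $X'\equiv X_\phi$.

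It follows that the maps $\pi$ and the potentials of the two structures differ negligibly. So $F_{N'}\equiv F_N$. Now compare Fourier coefficients at fixed $\tau$ as $|y|\to\infty$. No $\Psi_{\gamma,p,q}$ is negligible, and the Eisenstein series of distinct cusps are linearly independent. Therefore $N'=N$. ∎

**Corollary 3.9.** *Suppose in addition that $\Gamma_0=\mathrm{SL}(2,\mathbb Z)$. Then $F_N$ is the series (1.1), for unique real numbers $n_\gamma$. The prepotential*

$$\mathfrak F(z)=-h(z)-\frac1{(2\pi i)^3}\sum_\gamma n_\gamma\operatorname{Li}_3\big(e^{2\pi i\gamma(z)}\big),\qquad z=b+it,$$

*converges for large $t\in\mathcal C'$. Put $\mathcal K=-4\operatorname{Im}\mathfrak F+4t^a\operatorname{Re}\,\partial\mathfrak F/\partial z^a$. For such $t$ there is $\mu>0$ such that, as $\tau_2\to\infty$,*

$$\sqrt{\tau_2}\,F_N=\frac{\tau_2^2}8\,\mathcal K+\frac{n_0}{48\pi}+O(e^{-\mu\tau_2}).$$

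*Proof.* The group $\Gamma_0$ is transitive on $\mathcal P$, so $N_\gamma$ is real and independent of $(p,q)$. Define $n_\gamma$ by Möbius inversion of

$$32\pi^3N_\gamma=\sum_{d\mid\gamma}d^{-3}\,n_{\gamma/d},$$

which for $\gamma=0$ means $32\pi^3N_0=\zeta(3)n_0$. Inversion preserves the support and growth conditions of Definition 2.4. This gives (1.1) and the convergence of $\mathfrak F$.

In (1.1), the classical term and the terms with $p=0$ sum to $\tau_2^{3/2}\mathcal K/8$. The terms with $p\ne0$ and $\gamma\ne0$ are exponentially small. By Poisson summation, those with $p\neq0$ and $\gamma=0$ give

$$\frac{n_0}{32\pi^3}\cdot\frac{2\pi^2}3\,\tau_2^{-1/2},$$

up to exponentially small terms. ∎

**Remark 3.10.** The first two terms in Corollary 3.9 form the potential of the one-loop deformed c-map of $\mathfrak F$ [RRSTV07]. Its deformation parameter, which is free in [CGT24], is here fixed by the constant term of $\mathfrak F$.

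If $\mathcal Q$ is invariant under all of $V$, we may take $X^I=X_0^I$, and every error term in Propositions 3.4–3.7 vanishes. The potential is then exactly $F_N$ at large volume. So the potentials of [RRSTV07], with arbitrary real coefficients, are the only toric S-duality invariant ones near a q-map space.

In general, the theorem does not describe the terms of order $e^{-\mu\tau_2|t|^2}$, and we have not determined the best value of $\mu$.
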